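# Cichoń's Diagram and Localisation Cardinals via Dense Creatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Goldstern and Klausner that separates Cichoń's diagram into five values while prescribing uncountably many localisation cardinals. The lim inf creatures are arbitrary sets of sufficiently large density in finite powers, and the continuum is increased by a countable support power of Silver forcing. A single fusion argument yields both continuous reading and the Sacks property needed for $\mathrm{cof}(\mathcal N)$.

## 1. Introduction

For $f,g\in\omega^\omega$, an *$(f,g)$-slalom* is a sequence $\varphi$ with $\varphi(k)\subseteq f(k)$ and $|\varphi(k)|\le g(k)$. It *localises* $r$ if $r(k)\in\varphi(k)$ for almost all (that is, all but finitely many) $k$. The *localisation cardinal* $\mathfrak c_{f,g}$ is the least number of $(f,g)$-slaloms needed to localise all members of $\prod_k f(k)$. Goldstern and Shelah [GS93] showed that uncountably many of these cardinals can be distinct.

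Fischer, Goldstern, Kellner and Shelah [FGKS17] forced
$$\mathfrak d=\mathrm{cov}(\mathcal N)=\aleph_1<\mathrm{non}(\mathcal M)<\mathrm{non}(\mathcal N)<\mathrm{cof}(\mathcal N)<2^{\aleph_0}.$$
They used the creature forcing of Rosłanowski and Shelah [RS99], as developed for large continuum by Kellner and Shelah [KS09, KS12]. Goldstern and Klausner [GK21] turned this construction into a product and combined it with [GS93]. Theirs is the simplest earlier treatment known to us; the later work [CKM21] builds on the same machinery.

We prove their main theorem in the following form. The word "admissible" is explained in Definition 3.1; every sequence which is congenial in the sense of [GK21] is admissible.

**Theorem 1.1.** *Assume* CH. *Let $\mathbf{types}:=\{\mathrm{nm},\mathrm{nn},\mathrm{cn},\mathrm{ct}\}\cup\omega_1$. For $t\in\mathbf{types}$, let $\kappa_t=\kappa_t^{\aleph_0}$ be infinite cardinals such that $\kappa_{\rm nm},\kappa_{\rm nn},\kappa_\xi\le\kappa_{\rm cn}\le\kappa_{\rm ct}$ for all $\xi<\omega_1$. Let $\langle f_\xi,g_\xi\mid\xi<\omega_1\rangle$ be admissible.*

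*Then there are lim sup creature forcing posets $\mathbb Q_t$, for $t\ne\mathrm{nm}$, and a lim inf creature forcing poset $\mathbb Q_{\mathrm{nm},\kappa_{\rm nm}}$ such that the countable support product*
$$\mathbb Q:=\Big(\prod_{t\neq\mathrm{nm}}\mathbb Q_t^{\kappa_t}\Big)\times\mathbb Q_{\mathrm{nm},\kappa_{\rm nm}}$$
*preserves all cardinals and cofinalities and forces:*

- (M1) $\mathrm{cov}(\mathcal N)=\mathfrak d=\aleph_1$,
- (M2) $\mathrm{non}(\mathcal M)=\kappa_{\rm nm}$,
- (M3) $\mathrm{non}(\mathcal N)=\kappa_{\rm nn}$,
- (M4) $\mathrm{cof}(\mathcal N)=\kappa_{\rm cn}$,
- (M5) $\mathfrak c_{f_\xi,g_\xi}=\kappa_\xi$ *for all* $\xi<\omega_1$,
- (M6) $2^{\aleph_0}=\kappa_{\rm ct}$.

This is slightly stronger than [GK21, Theorem 1.1]. First, the ct factor is a countable support power, which was not expected there. Second, we do not assume $\kappa_{\rm nm}\le\kappa_{\rm nn}$. (The consistency of the opposite order is already noted in [FGKS17].)

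Apart from textbook facts, we use only the following classical characterisations; see also [CM23, Sections 4 and 5].

**Fact 1.2.**

1. (Bartoszyński [Bar84]) If $g\in\omega^\omega$ is positive and tends to infinity, then $\mathrm{cof}(\mathcal N)$ is the least number of sequences in $\prod_k[\omega]^{\le g(k)}$ needed to localise all members of $\omega^\omega$. In particular, $\mathfrak c_{f,g}\le\mathrm{cof}(\mathcal N)$.
2. (Miller [Mil82], Bartoszyński [Bar87]) $\mathrm{non}(\mathcal M)$ is the least size of a family $\mathcal F\subseteq\omega^\omega$ such that each member of $\omega^\omega$ agrees infinitely often with some member of $\mathcal F$.

The paper is organised as follows.

- Section 2 explains the simplifications and the sources of the ideas.
- Sections 3 and 4 define the forcing and prove the chain condition.
- Sections 5 and 6 establish bigness and continuous reading.
- Section 7 proves (M1), (M4) and (M6). Sections 8, 9 and 10 prove (M2), (M5) and (M3), respectively.
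- Section 11 discusses limitations.

## 2. Motivation

Four changes account for the shorter proof.

**Dense creatures.** In [FGKS17, GK21], a lim inf creature is a product over finitely many indices. Sublevels, stacks and several nested norms are needed to make such products big. We allow any sufficiently dense subset of a finite power $X^S$. Bigness is then the pigeonhole principle, and the amalgamation needed for the $\aleph_2$-cc is the Cauchy–Schwarz inequality.

**One fusion.** We prove continuous reading by propagating *rejection* upwards, in the manner of Galvin and Prikry [GP73]. This never requires bigness on the ct indices, so Silver forcing can be used there. Frames, Sacks norms and the separate proof of the Sacks property disappear.

**No special factor for $\mathrm{cof}(\mathcal N)$.** By Fact 1.2, one more localisation cardinal does this job. Compare [GK21, Observation 10.9].

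**Compactness for $\mathrm{non}(\mathcal N)$.** We do not construct a real avoiding a given null set by fusion. We show that a certain compact set is non-empty, which is a finite problem.

Several ingredients are inherited. Bigness and halving come from [RS99], and the decide-or-halve step is that of [KS09, KS12]. The slalom factors and the case distinction in Section 9 follow [GS93, GK21]. The nn factor is that of [FGKS17], written with complements. The counting in Section 8 and the level-by-level averaging in Section 10 adapt arguments of [FGKS17, GK21]. All of these are proved below.

## 3. The Forcing Factors

Logarithms have base 2. We write $E(x):=2^x$, and $E^j$ denotes the $j$-th iterate of $E$.

**Definition 3.1.** The sequence $\langle f_\xi,g_\xi\mid\xi<\omega_1\rangle$ is *admissible* if there are integers $a_k,b_k\ge2$ such that:

1. $a_k\le g_\xi(k)<f_\xi(k)\le b_k$ for all $\xi$ and $k$;
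2. $\log f_\xi(k)/(a_k\log g_\xi(k))\to\infty$ for all $\xi$;
3. if $\xi\ne\zeta$, then for almost all $k$, either $f_\xi(k)^2\le g_\zeta(k)$ or $f_\zeta(k)^2\le g_\xi(k)$;
4. $E^{30}(b_k)\le a_{k+1}$ for almost all $k$.

**Observation 3.2.** A congenial sequence [GK21, Definition 3.2] satisfies (1)–(3) with $a_k=n^B_{4k+2}$ and $b_k=n^S_{4k+2}$. To check (4), we use the notation of [GK21, Definition 4.8]. At each lim inf height $L$,
$$n^P_{<L^+}>n^S_L>n^B_L\ge 2^{n^P_{<L}}.$$
Level $4k+4$ consists of more than 30 such heights. For $k\ge1$ we also have $n^P_{<(4k+4,0)}\ge b_k$ and $a_{k+1}\ge n^P_{<4k+6}$. This gives (4).

Fix an admissible sequence. Deleting finitely many initial terms from $f$ and $g$ does not change $\mathfrak c_{f,g}$. We may therefore assume that (4) holds for all $k$ and that $a_0\ge E^{15}(16)$. Add one further pair,
$$g_{\rm cn}(k):=E(b_k),\qquad f_{\rm cn}(k):=E^3(b_k).$$
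It satisfies (2), and $f_\xi(k)^2\le g_{\rm cn}(k)$ for all $\xi$ and $k$. The members of $\omega_1\cup\{\mathrm{cn}\}$ are the *slalom types*.

We call natural numbers *levels*. Levels $4k$, $4k+1$, $4k+2$ and $4k+3$ belong to nm, nn, the slalom types and ct, respectively. Define
$$M_0:=16,\qquad M_{4k+3}:=E^7(b_k),\qquad M_{n+1}:=E^7(M_n)\quad\text{for }n\not\equiv2\pmod 4.$$
Since $M_2=E^{14}(16)$ and $M_{4k+6}=E^{28}(b_k)$, we have
$$M_{4k+2}^3\le a_k,\qquad 2^{n+2}\le\log M_n,\qquad g_t(k)^{M_{4k+2}}\le2^{M_{4k+3}}\tag{$*_1$}$$
for all $k$, all $n$ and all slalom types $t$.

**Definition 3.3.** Let $t\ne\mathrm{nm}$, and let $n$ be a level belonging to $t$. A *creature* is a non-empty subset $C$ of a finite set $X_{t,n}$. It is *trivial* if $|C|=1$. The sets and norms are as follows.

- If $t$ is a slalom type and $n=4k+2$, let $X_{t,n}:=f_t(k)$ and
$$\|C\|:=\frac{\log|C|}{a_k\log g_t(k)}.$$
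- If $t=\mathrm{nn}$ and $n=4k+1$, fix a set $I_k$ of size $E^2(M_n)$. Let $X_{t,n}$ consist of the subsets of $I_k$ of size at most $|I_k|/M_n$. Let $\nu(C)$ be the least size of a subset of $I_k$ which is contained in no member of $C$, and put
$$\|C\|:=\frac{\log\nu(C)}{M_n^3}.$$
- If $t=\mathrm{ct}$, let $X_{t,n}:=\{0,1\}$ and $\|C\|:=n\log|C|$.

A condition in $\mathbb Q_t$ is a sequence of creatures, one at each level belonging to $t$, whose norms are unbounded. The order is pointwise inclusion.

In each case $\|X_{t,n}\|\to\infty$, so the full sequence is a condition. The poset $\mathbb Q_{\rm ct}$ is Silver forcing.

Fix disjoint index sets $A_t$ of size $\kappa_t$, and let $A$ be their union. Indices outside $A_{\rm nm}$ are *lim sup indices*. At an nm level $n$, let $X_n$ be a set of size $E^5(M_n)$.

**Definition 3.4.** An *nm creature* at level $n$ over a countable set $B\subseteq A_{\rm nm}$ is a triple $(C,S,h)$, where

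- $S\subseteq B$ is finite,
- $C\subseteq X_n^B$ is non-empty, and its members all agree outside $S$, and
- $h\le E^2(M_n)$ is a real number, the *halving parameter*.

We may identify $C$ with a subset of $X_n^S$. The *density*, *weight*, *gap* and *norm* of the creature are, respectively,
$$\delta:=\frac{|C|}{|X_n|^{|S|}},\qquad w:=1+|S|+\log\frac1\delta,\qquad\gamma:=h-\log w,\qquad\frac{\log\max(\gamma,1)}{M_n^2}.$$

A change to a creature *costs at most* $\varepsilon$ if it lowers the norm by at most $\varepsilon$.

**Lemma 3.5.** *Consider an nm creature at level $n$.*

1. *If $\gamma\ge0$, then $\delta\ge1/E^4(M_n)$ and $|C|\le E^6(M_n)$.*
2. *A change which keeps $h$ and multiplies $w$ by at most $2^{M_n}$ costs at most $1/M_n$.*

*Proof.* In (1) we have $w\le E^3(M_n)$, which bounds both $\log(1/\delta)$ and $|S|$. In (2) we may assume that the norm exceeds $1/M_n$. Then $\gamma>2^{M_n}\ge2M_n$. The gap drops by at most $M_n$, so at least half of it remains. ∎

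**Definition 3.6.** A condition $p\in\mathbb Q_{\mathrm{nm},\kappa_{\rm nm}}$ consists of a countable support $B_p\subseteq A_{\rm nm}$ and creatures $(p(n),S_p(n),h_p(n))$ over $B_p$ at all nm levels. We require that the norms tend to infinity and that each $\alpha\in B_p$ belongs to almost all $S_p(n)$.

We put $q\le p$ if

- $B_q\supseteq B_p$,
- for every $n$, all members of $q(n)$ restrict to members of $p(n)$, and
- for almost all $n$, we have $S_q(n)\supseteq S_p(n)$ and $h_q(n)\le h_p(n)$.

This is a preorder: conditions differing only in finitely many of the $S(n)$ and $h(n)$ are equivalent. Empty support and $h(n)=E^2(M_n)$ give a weakest condition.

## 4. The Product

Let $\mathbb Q$ be the product in Theorem 1.1, with the copies of $\mathbb Q_t$ indexed by $A_t$. A condition $p$ has a countable support $\mathrm{supp}(p)\subseteq A$. At a level $n$ which is not an nm level, let $p(n)$ be the product of all creatures of $p$ at that level. Put
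$$\mathrm{poss}(p,{<}m):=\prod_{n<m}p(n),\qquad[p]:=\prod_{n<\omega}p(n).$$

*Shrinking* means replacing creatures by non-empty subsets while keeping the support and all $S(n)$ and $h(n)$. Shrinking at finitely many levels, or at a cost of at most 1 per creature, yields a stronger condition. For $\sigma\in\mathrm{poss}(p,{<}m)$, let $p\wedge\sigma$ be obtained by shrinking $p(n)$ to $\{\sigma(n)\}$ for all $n<m$. These conditions are predense below $p$.

Any index $\alpha$ can be added to the support of a condition. For a lim sup index, use full creatures. For $\alpha\in A_{\rm nm}$, add $\alpha$ to each $S(n)$ and allow all values at $\alpha$. This increases the weights by 1, which is harmless by Lemma 3.5(2).

Thus a generic filter $G$ determines a value $y(\alpha,n)$ for each index $\alpha$ and each level $n$ belonging to its type. If $p\in G$, the restriction of $y$ to $\mathrm{supp}(p)$ is a point of $[p]$, which we also denote by $y$.

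**Definition 4.1.** A condition $p$ is *modest at $n$* if either

- $n$ is an nm level and $|p(n)|\le E^6(M_n)$, or
- $n$ is another level, and $p$ has at most one non-trivial creature there.

In the second case we identify $p(n)$ with that creature, if it exists. The condition is *modest* if it is modest at all levels.

Modesty is preserved by shrinking. The choice of the $M_n$ gives, for $p$ modest at $n$,
$$2M_n|p(n)|\le M_{n+1}.\tag{$*_2$}$$
Hence $|\mathrm{poss}(p,{<}m)|\le M_m$ if $p$ is modest below $m$. For modest $p$, the space $[p]$ is compact. A *continuous function* on $[p]$ will mean a function depending on only finitely many levels.

**Lemma 4.2.** *$\mathbb Q$ is $\aleph_2$-cc.*

*Proof.* Among $\aleph_2$ conditions, CH and the $\Delta$-system lemma give two, $p$ and $q$, which are isomorphic by a type-preserving bijection of their supports fixing $R:=\mathrm{supp}(p)\cap\mathrm{supp}(q)$ pointwise. Their lim sup parts agree on $R$, so we take their union. At an nm level $n$, take $S:=S_p(n)\cup S_q(n)$, the common halving parameter, and
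$$C:=\{x\cup x'\mid x\in p(n),\ x'\in q(n),\ x{\restriction}R=x'{\restriction}R\}.$$

For $v\in X_n^{S\cap R}$, let $\delta(v)$ be the density in $X_n^{S_p(n)\setminus R}$ of the fibre of $p(n)$ over $v$. The corresponding fibre of $q(n)$ has the same density. The density of $p(n)$ is the average of $\delta(v)$, and that of $C$ is the average of $\delta(v)^2$.

By the Cauchy–Schwarz inequality, the density of $C$ is at least the square of the density of $p(n)$. So the weight at most doubles. By Lemma 3.5(2), we have defined a condition below both $p$ and $q$. ∎

## 5. Bigness

**Lemma 5.1.** *Let $C$ be a creature at a level $n$ which is not a ct level. Put $\beta:=g_t(k)$ if $n=4k+2$ and $C$ has type $t$, and put $\beta:=2$ otherwise.*

1. *At nm and slalom levels, shrinking $C$ to any subset of size at least $\beta^{-M_n^2}|C|$ costs at most $1/M_n$.*
2. *For every colouring of $C$ with at most $\beta^{M_n^2}$ colours, shrinking to a suitable colour class costs at most $1/M_n$.*

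*Proof.* (1) At a slalom level, the cost is at most $M_n^2/a_k\le1/M_n$. At an nm level, the new weight is at most $w+M_n^2\le2^{M_n}w$, so Lemma 3.5(2) applies.

(2) At nm and slalom levels, take a largest class. At an nn level, we have $\nu(C)\le\sum_i\nu(C_i)$ for the non-empty classes $C_i$, because the union of witnesses for the $C_i$ is contained in no member of $C$. Thus some class satisfies $\nu(C_i)\ge2^{-M_n^2}\nu(C)$. ∎

**Definition 5.2.** A function is *small for $p$ at $n$* if one of the following holds:

- it takes at most $2^{M_n}$ values;
- $n=4k+2$, and for some slalom type $t$, every non-trivial creature of $p$ at $n$ has type $t$ and the function takes at most $g_t(k)^{M_n}$ values.

Smallness is preserved when $p$ is shrunk.

**Lemma 5.3.** *Let $n\le m$, and let $p$ be modest below $m$. Let $F$ be a function on $\mathrm{poss}(p,{<}m)$ which is small for $p$ at $n$ and does not depend on ct levels $\ge n$. Then we can shrink the non-ct levels $\ell\in[n,m)$, each at a cost of at most $1/M_\ell$, so that $F$ depends only on levels below $n$.*

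*Proof.* Go downwards through the levels $\ell\in[n,m)$, and suppose that $F$ already depends only on levels $\le\ell$. Nothing needs to be done at a ct level or at a trivial level. Otherwise, colour $c\in p(\ell)$ by the function $\sigma\mapsto F(\sigma,c)$ on $\mathrm{poss}(p,{<}\ell)$.

With $\beta$ as in Lemma 5.1 for level $\ell$, the function $F$ has at most $\beta^{M_\ell}$ values. For $\ell=n$ this is the hypothesis, and for $\ell>n$ it follows from $(*_1)$. So there are at most $\beta^{M_\ell^2}$ colours. Apply Lemma 5.1(2). ∎

**Corollary 5.4** (Rapid reading). *Let $p$ be modest and let $n_0<n_1<\cdots$. Suppose each $T_k$ is a continuous function on $[p]$ which is small for $p$ at $n_k$ and does not depend on ct levels. Then $p$ can be shrunk to a condition on which each $T_k$ depends only on levels below $n_k$.*

*Proof.* Apply Lemma 5.3 to $T_0,T_1,\dots$ in turn. Level $\ell$ is shrunk at most $\ell+1\le M_\ell$ times, so its total cost is at most 1. ∎

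## 6. Halving and Continuous Reading

In this section, $\dot\tau$ and $\dot\tau_j$ are names for elements of $V$.

**Definition 6.1.**

1. We write $q\le_m p$ if $q\le p$ and, at every nm level $n\ge m$, we have $S_q(n)\supseteq S_p(n)$, $h_q(n)\le h_p(n)$, and the gap of $q$ is non-negative.
2. We write $q\sqsubseteq_m p$ if $q\le_m p$ and $q$ agrees with $p$ below $m$. This means that for $n<m$, the parameters $S(n)$ and $h(n)$ are unchanged, and $q(n)$ is obtained by extending all members of $p(n)$ by one fixed function on the new indices. We then identify $\mathrm{poss}(q,{<}m)$ with $\mathrm{poss}(p,{<}m)$.
3. The condition $p$ *settles* $\dot\tau$ if $p\Vdash\dot\tau=F(y{\restriction}W)$ for some function $F\in V$ and some finite set $W$ of pairs $(\alpha,n)$ with $\alpha\in\mathrm{supp}(p)\setminus A_{\rm ct}$.
4. The condition $p$ *rejects $\dot\tau$ at $m$* if no $q\le_m p$ settles $\dot\tau$.

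Both relations are transitive. Settling passes to all stronger conditions, and rejection at $m$ passes to $\le_m$-stronger conditions.

**Lemma 6.2.** *Let $u\ge1$, and suppose the nm norms of $p$ are at least $u$ from level $m$ on. Then some $q\le_m p$, whose nm norms are at least $u-M_m^{-2}$ from $m$ on, either settles $\dot\tau$ or rejects it at $m$.*

*Proof.* Let $\gamma(n)$ be the gap of $p$ at $n$. Obtain $p'$ by lowering $h_p(n)$ by $\gamma(n)/2$ at every nm level $n\ge m$. This halves the gap and costs $M_n^{-2}$. If $p'$ rejects $\dot\tau$ at $m$, let $q:=p'$.

Otherwise, some $r\le_m p'$ settles $\dot\tau$. At every nm level $n\ge m$, the weight $w$ of $r$ satisfies
$$\log w\le h_r(n)\le h_p(n)-\gamma(n)/2.$$
There are only finitely many such levels at which $r$ has norm less than $u$. At these levels, reset its halving parameter to $h_p(n)$, which makes the gap at least $\gamma(n)/2$. The resulting $q\le_m p$ has the required norms. It is equivalent to $r$, so it settles $\dot\tau$. ∎

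**Lemma 6.3.** *Let $u\ge1$ and $i<M_m$. Suppose $p$ is modest below $m$ and has nm norms at least $u+1$ from $m$ on. Then there is a $q\sqsubseteq_m p$, with nm norms at least $u$ from $m$ on, such that for all $j\le i$ and $\sigma\in\mathrm{poss}(q,{<}m)$, the condition $q\wedge\sigma$ settles $\dot\tau_j$ or rejects it at $m$.*

*Proof.* Treat the at most $M_m^2$ pairs $(\sigma,j)$ in turn. If $p'$ is the current condition, apply Lemma 6.2 to $p'\wedge\sigma$ and $\dot\tau_j$ to obtain $r$. We may shrink $r$ to singletons below $m$.

Let $p''$ equal $r$ from level $m$ on. Below $m$, let it be $p'$ extended by the values of $r$ on the new indices. Then $p''\sqsubseteq_m p'$ and $p''\wedge\sigma\le_m r$. So $p''$ takes care of the current pair, and the earlier pairs remain taken care of. Each step lowers the bound on the norms by $M_m^{-2}$. ∎

**Theorem 6.4.** *For every condition $p$ and every sequence $\langle\dot\tau_j\mid j<\omega\rangle$, there are a modest $q\le p$ and continuous functions $F_j$ on $[q]$ such that $q\Vdash\dot\tau_j=F_j(y)$ and $F_j$ depends on at most $j$ ct levels.*

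*Proof.* We may assume that the support of $p$ contains a lim sup index. We construct conditions $p_i\le p$, levels $n_0<n_1<\cdots$ and lim sup indices $\alpha_i\in\mathrm{supp}(p_i)$. By bookkeeping, each lim sup index in $\bigcup_i\mathrm{supp}(p_i)$ will occur infinitely often as $\alpha_i$. We require:

- (a) $p_i$ is modest below $n_i$ and has nm norms at least $i+2$ from $n_i$ on.
- (b) For $j\le i$ and $\sigma\in\mathrm{poss}(p_i,{<}n_i)$, the condition $p_i\wedge\sigma$ settles $\dot\tau_j$ or rejects it at $n_i$.
- (c) $p_{i+1}\sqsubseteq_{n_i}p_i$. In $[n_i,n_{i+1})$, the nm norms of $p_{i+1}$ are at least $i+1$, one creature with index $\alpha_i$ has norm at least $i$, and all other lim sup creatures are trivial.
- (d) If $j\le i$ and $p_i\wedge\sigma$ rejects $\dot\tau_j$ at $n_i$, then $p_{i+1}\wedge\sigma'$ rejects $\dot\tau_j$ at $n_{i+1}$ for every $\sigma'\in\mathrm{poss}(p_{i+1},{<}n_{i+1})$ extending $\sigma$.

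*Step 1: the start.* Choose $n_0$ from which on the nm norms of $p$ are at least 3. Shrink $p$ to singletons below $n_0$, and apply Lemma 6.3 to obtain $p_0$.

*Step 2: the successor.* Choose $m=n_{i+1}>n_i$ such that $p_i$ has nm norms at least $i+4$ from $m$ on, and has a creature with index $\alpha_i$ and norm at least $i+1$ in $[n_i,m)$. Make all other lim sup creatures in this interval trivial. By Lemma 3.5(1), the result is modest below $m$. Apply Lemma 6.3 at $m$, with $u=i+3$, to $\dot\tau_0,\dots,\dot\tau_{i+1}$. Call the resulting condition $p^*$.

For $\sigma'\in\mathrm{poss}(p^*,{<}m)$, put
$$c(\sigma'):=\{j\le i\mid p^*\wedge\sigma'\text{ settles }\dot\tau_j\}.$$
If $\alpha_i\notin A_{\rm ct}$, let $F:=c$. Otherwise, let $F(\sigma')$ be the pair of values of $c$ obtained by setting the one free ct bit in $[n_i,m)$ to 0 and to 1.

In both cases, $F$ does not depend on ct levels $\ge n_i$ and takes at most $4^{i+1}\le2^{M_{n_i}}$ values. Apply Lemma 5.3 to obtain $p_{i+1}$. On this condition, $c(\sigma')$ depends only on $\sigma'{\restriction}n_i$ and the free ct bit, if there is one. Requirements (a)–(c) hold.

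Suppose (d) fails for $j$, $\sigma$ and $\sigma'$. By (b), $p_{i+1}\wedge\sigma'$ settles $\dot\tau_j$. Obtain $r$ from $p_{i+1}\wedge\sigma$ by fixing the free ct bit, if any, according to $\sigma'$. Then $r\wedge\eta$ settles $\dot\tau_j$ for every $\eta\in\mathrm{poss}(r,{<}m)$. These finitely many $\eta$ are distinguished by finitely many non-ct coordinates, so $r$ itself settles $\dot\tau_j$. But $r\le_{n_i}p_i\wedge\sigma$, contradicting rejection.

*Step 3: the limit.* Let $q$ have support $\bigcup_i\mathrm{supp}(p_i)$ and agree with each $p_i$ below $n_i$. By (c) and the bookkeeping, its norms satisfy the lim inf and lim sup requirements. Since $S_q(n)\supseteq S_{p_i}(n)$ for all $i$ and $n$, each nm index in its support belongs to almost all $S_q(n)$. Thus $q$ is a modest condition, and $q\sqsubseteq_{n_i}p_i$ for every $i$.

Fix $j$ and $\sigma\in\mathrm{poss}(q,{<}n_j)$, and suppose that $p_j\wedge\sigma$ rejects $\dot\tau_j$ at $n_j$. Take $r\le q\wedge\sigma$ deciding $\dot\tau_j$. For sufficiently large $i\ge j$, we have $r\le_{n_i}q$. Shrink $r$ to singletons below $n_i$. Then $r\le_{n_i}p_i\wedge\sigma'$ for some $\sigma'\in\mathrm{poss}(p_i,{<}n_i)$ extending $\sigma$. By repeated use of (d), $p_i\wedge\sigma'$ rejects $\dot\tau_j$ at $n_i$. This is a contradiction, since $r$ settles $\dot\tau_j$.

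By (b), therefore, $q\wedge\sigma$ settles $\dot\tau_j$ for every $\sigma\in\mathrm{poss}(q,{<}n_j)$. The finitely many witnessing functions combine into $F_j$. It depends on no ct level $\ge n_j$, and by (c) at most $j$ ct levels below $n_j$ are non-trivial. ∎

**Corollary 6.5.** *$\mathbb Q$ preserves all cardinals and cofinalities and forces $\mathfrak d=\aleph_1$.*

*Proof.* Each $F_j$ has finite range. So every $\omega$-sequence of ordinals in the extension is covered, term by term, by a ground model sequence of finite sets. Hence $\aleph_1$ is preserved and the ground model reals are dominating. Now use CH and Lemma 4.2. ∎

**Definition 6.6.** In the situation of Theorem 6.4, we say that $q$ *reads* the sequence $\dot\tau=\langle\dot\tau_j\mid j<\omega\rangle$. For $x\in[q]$, we put
$$T_j(x):=\{F_j(x')\mid x'\in[q]\text{ differs from }x\text{ only at ct levels}\}.$$

The function $T_j$ is continuous and does not depend on ct levels. Moreover,
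$$1\le|T_j(x)|\le2^j\qquad\text{and}\qquad q\Vdash\dot\tau_j\in T_j(y).\tag{$*_3$}$$
Every value of $F_j$ is forced to equal $\dot\tau_j$ by some $q\wedge\sigma$. So if $\dot\tau_j$ is forced to lie in a given ground model set, then $T_j(x)$ is a subset of that set. When we shrink $q$, we keep the same functions $F_j$ and $T_j$.

## 7. $\mathrm{cov}(\mathcal N)=\aleph_1$, $\mathrm{cof}(\mathcal N)=\kappa_{\rm cn}$ and $2^{\aleph_0}=\kappa_{\rm ct}$

We first record two counting principles.

For $B\subseteq A$, call a sequence of hereditarily finite sets in $V[G]$ *$B$-read* if it has the form $\langle F_j(y{\restriction}W_j)\mid j<\omega\rangle$. Here $\langle F_j,W_j\mid j<\omega\rangle\in V$, and each $W_j$ is a finite set of pairs $(\alpha,n)$ with $\alpha\in B$. Counting these descriptions in $V$ gives:

> $(*_4)$ If $|B|\le\kappa_t$, there are at most $\kappa_t$ many $B$-read sequences.

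Since supports are countable and each $\kappa_t$ remains an uncountable cardinal, we also have:

> $(*_5)$ Given, in $V[G]$, fewer than $\kappa_t$ conditions, some $\alpha\in A_t$ lies outside all their supports.

We compute the invariants of measure and category in whichever infinite product of finite sets is convenient, using the uniform product measure.

**Lemma 7.1.** *Suppose $p$ reads $\dot\tau$ and $\alpha\in A_t\setminus\mathrm{supp}(p)$. In each of the following cases, $p$ forces the stated relation for infinitely many $k$.*

1. *If $t$ is a slalom type and $\dot\tau$ names an $(f_t,g_t)$-slalom: $y(\alpha,4k+2)\notin\dot\tau_k$.*
2. *If $t=\mathrm{nn}$ and $\dot\tau$ names a member of $\prod_kI_k$: $\dot\tau_k\in y(\alpha,4k+1)$.*
3. *If $t=\mathrm{ct}$ and $\dot\tau$ names a member of $2^\omega$: $y(\alpha,4k+3)\ne\dot\tau_k$.*

*Proof.* Let $q\le p$ have $\alpha$ in its support. There are arbitrarily large $k$ for which the corresponding creature $C$ of $q$ at $\alpha$ has norm greater than 1. Since $F_k$ does not involve $\alpha$, we can decide $\dot\tau_k$ by shrinking finitely many levels without changing the $\alpha$-component.

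In the three cases we have, respectively, $|C|>g_t(k)$, $\nu(C)\ge2$ and $C=\{0,1\}$. So some member of $C$ satisfies the required relation. Shrink $C$ to that member. ∎

**Corollary 7.2.** *$\mathbb Q$ forces $\mathfrak c_{f_t,g_t}\ge\kappa_t$ for each slalom type $t$, as well as $\mathrm{non}(\mathcal N)\ge\kappa_{\rm nn}$ and $2^{\aleph_0}\ge\kappa_{\rm ct}$.*

*Proof.* Given fewer than $\kappa_t$ objects of the relevant kind, choose for each a name and a condition in $G$ reading it. Take $\alpha$ as in $(*_5)$ and apply Lemma 7.1. For nn, observe that
$$\Big\{r\in\prod_kI_k\ \Big|\ r(k)\in y(\alpha,4k+1)\text{ for infinitely many }k\Big\}$$
is null, because $\sum_k1/M_{4k+1}<\infty$. ∎

**Lemma 7.3.** *$\mathbb Q$ forces $2^{\aleph_0}=\kappa_{\rm ct}$ and $\mathrm{cof}(\mathcal N)=\kappa_{\rm cn}$.*

*Proof.* Every real is $A$-read, and $|A|=\kappa_{\rm ct}$. By $(*_3)$, every member of $\omega^\omega$ is localised by an $(A\setminus A_{\rm ct})$-read sequence in $\prod_j[\omega]^{\le2^j}$, and $|A\setminus A_{\rm ct}|=\kappa_{\rm cn}$. The upper bounds follow from $(*_4)$ and Fact 1.2(1). The lower bounds follow from Corollary 7.2 and $\mathfrak c_{f_{\rm cn},g_{\rm cn}}\le\mathrm{cof}(\mathcal N)$. ∎

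**Lemma 7.4.** *$\mathbb Q$ forces $\mathrm{cov}(\mathcal N)=\aleph_1$.*

*Proof.* Let $p$ read a name $\dot\tau$ for a member of $\prod_kM_{4k}^2$. Writing $M=M_{4k}$, the number of values of $T_k$ is at most
$$(M^2)^{2^k}\le2^{(\log M)^2}\le2^M.$$
By Corollary 5.4, we may shrink $p$ so that $T_k$ depends only on levels below $4k$. Then $\varphi(k):=\bigcup_{x\in[p]}T_k(x)$ has size at most $2^kM\le M^2/2$. So $\dot\tau$ is forced into the null set $\prod_k\varphi(k)$, which is coded in $V$. By CH, there are only $\aleph_1$ such codes. ∎

Together with Corollary 6.5, this establishes (M1), (M4) and (M6).

## 8. $\mathrm{non}(\mathcal M)=\kappa_{\rm nm}$

**Lemma 8.1.** *$\mathbb Q$ forces $\mathrm{non}(\mathcal M)\ge\kappa_{\rm nm}$.*

*Proof.* Let $\dot\tau$ name a member of $\prod_kX_{4k}$. The associated $T_k$ has at most $2^{|X_{4k}|}\le2^{M_{4k+1}}$ values. By Corollary 5.4, densely many conditions $p$ read $\dot\tau$ in such a way that each $T_k$ depends only on levels $\le4k$. We claim that for such $p$ and any $\alpha\in A_{\rm nm}\setminus\mathrm{supp}(p)$,
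$$p\Vdash\dot\tau_k\ne y(\alpha,4k)\text{ for almost all }k.$$

Let $q\le p$ have $\alpha$ in its support. For almost all $n=4k$, we have $\alpha\in S:=S_q(n)$, and the gap of $q$ at $n$ is non-negative. For $x\in q(n)$, put
$$Y(x):=\bigcup_{\sigma\in\mathrm{poss}(p,{<}n)}T_k\big(\sigma,\,x{\restriction}\mathrm{supp}(p)\big).$$
This set has size at most $2^kM_n\le M_n^2/2$ and does not depend on $x(\alpha)$. Hence the set of $x\in q(n)$ with $x(\alpha)\in Y(x)$ has density in $X_n^S$ at most
$$\frac{M_n^2}{2E^5(M_n)}\le\frac1{2E^4(M_n)}.$$
By Lemma 3.5(1), it comprises at most half of $q(n)$. Remove it at all these levels. By Lemma 5.1(1), the result is a condition, and it forces $y(\alpha,4k)\notin T_k(y)$ for almost all $k$. This proves the claim.

By $(*_5)$, any set of fewer than $\kappa_{\rm nm}$ members of $\prod_kX_{4k}$ now consists of functions eventually different from a single $\langle y(\alpha,4k)\mid k<\omega\rangle$. Such a set is meagre. ∎

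**Lemma 8.2.** *$\mathbb Q$ forces $\mathrm{non}(\mathcal M)\le\kappa_{\rm nm}$.*

*Proof.* Let $p$ read a name $\dot\tau$ for a member of $\omega^\omega$. By Fact 1.2(2) and $(*_4)$, it suffices to find $q\le p$ forcing that $\dot\tau$ agrees infinitely often with an $A_{\rm nm}$-read function.

Write points of $[p]$ as $(x,z)$, where $x$ is the nm part, and fix one lim sup part $z^*$. We may assume that $\mathrm{supp}(p)$ contains lim sup indices. List them as $\langle\alpha_i\mid i<\omega\rangle$, each infinitely often. Starting with $m_0=0$, proceed as follows.

1. For each of the finitely many possibilities $\sigma$ for the lim sup levels below $m_i$, select a number $j$ not used before. Let $z_j$ be $z^*$ with its initial part replaced by $\sigma$.
2. Choose $m_i'>m_i$ such that $F_j$ depends only on levels below $m_i'$ for each $j$ just selected.
3. Choose $m_{i+1}>m_i'$ such that $p$ has a creature with index $\alpha_i$ and norm at least $i$ in $[m_i',m_{i+1})$.

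Obtain $q$ by shrinking the lim sup levels in all intervals $[m_i,m_i')$ to the values of $z^*$. By (3), $q$ is a condition.

Let $(x,z)$ be the generic point of $[q]$. Put $e(j):=F_j(x,z_j)$ for selected $j$, and $e(j):=0$ otherwise. Then $e$ is $A_{\rm nm}$-read. At each stage $i$, one of the selected $z_j$ agrees with $z$ below $m_i'$, and for this $j$ we have $e(j)=F_j(x,z)=\tau_j$. ∎

This establishes (M2).

## 9. $\mathfrak c_{f_\xi,g_\xi}=\kappa_\xi$

The lower bound is contained in Corollary 7.2.

**Lemma 9.1.** *For each $\xi<\omega_1$, $\mathbb Q$ forces $\mathfrak c_{f_\xi,g_\xi}\le\kappa_\xi$.*

*Proof.* Let $p$ read a name $\dot\tau$ for a member of $\prod_kf_\xi(k)$. By $(*_4)$, it suffices to find a stronger condition forcing that an $A_\xi$-read $(f_\xi,g_\xi)$-slalom localises $\dot\tau$.

Use Definition 3.1(3), which also holds for the additional type cn. After making finitely many creatures at each slalom index trivial, we may assume that one of the following holds at each level $n=4k+2$:

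- (a) $p(n)$ is trivial;
- (b) its non-trivial creature has type $\xi$;
- (c) that creature has a type $t\ne\xi$ with $f_t(k)^2\le g_\xi(k)$;
- (d) that creature has a type $t\ne\xi$ with $f_\xi(k)^2\le g_t(k)$.

In cases (a)–(c), put $n_k:=n+1$; the function $T_k$ has at most $2^{f_\xi(k)}\le2^{M_{n+1}}$ values. In case (d), put $n_k:=n$; here $T_k$ has at most $f_\xi(k)^{2^k}\le g_t(k)^{M_n}$ values. By Corollary 5.4, we can shrink $p$ to $q$ so that each $T_k$ depends only on levels below $n_k$.

Let $\varphi(k)$ be the union of the sets $T_k(x)$ for $x\in[q]$, where in case (b) we use only those $x$ which agree with $y$ at level $n$. Then $\varphi$ is $A_\xi$-read, and $q$ forces $\dot\tau_k\in\varphi(k)$ for all $k$.

In cases (a), (b) and (d),
$$|\varphi(k)|\le2^kM_n\le a_k\le g_\xi(k).$$
In case (c),
$$|\varphi(k)|\le2^kM_nf_t(k)\le f_t(k)^2\le g_\xi(k).$$
So $\varphi$ is an $(f_\xi,g_\xi)$-slalom. ∎

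This establishes (M5).

## 10. $\mathrm{non}(\mathcal N)=\kappa_{\rm nn}$

Again, only the upper bound remains. Let $\mu$ be the usual measure on $2^\omega$. We identify clopen sets with finite codes.

**Lemma 10.1.** *Let $C$ be finite and non-empty, and let $K_c\subseteq2^\omega$, for $c\in C$, have measure at least $2^{1-M}$. Then some $D\subseteq C$ satisfies*
$$|D|\ge2^{-M}|C|\qquad\text{and}\qquad\mu\Big(\bigcap_{c\in D}K_c\Big)\ge2^{-M-|C|}.$$

*Proof.* For $r\in2^\omega$, let $D(r):=\{c\mid r\in K_c\}$. The function $|D(r)|/|C|$ is bounded by 1 and has mean at least $2^{1-M}$. It is therefore at least $2^{-M}$ on a set of measure at least $2^{-M}$. On a subset of measure at least $2^{-M-|C|}$, the set $D(r)$ is constant. ∎

**Lemma 10.2.** *Let $p$ be modest. For $x\in\mathrm{poss}(p,{<}m)$, let $H(x)\subseteq2^\omega$ be a clopen set of measure at least $1/2$, and suppose that $H$ does not depend on ct levels. Then $p$ can be shrunk, at a cost of at most 1 per level, to a condition $q$ such that for every $x\in\mathrm{poss}(q,{<}m)$,*
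$$\bigcap\{H(x')\mid x'\in\mathrm{poss}(q,{<}m)\text{ agrees with }x\text{ at the nn levels}\}\ne\varnothing.$$

*Proof.* We go upwards through the levels, writing $q$ for the current condition. Let $H_n(x)$ be the intersection of all $H(x')$ such that $x'\in\mathrm{poss}(q,{<}m)$ agrees with $x$ at the nn levels and at all levels $\ge n$. We maintain
$$\mu(H_n(x))\ge2^{1-M_n}\quad\text{for all }x.\tag{$*_6$}$$
This holds for $n=0$, and for $n=m$ it proves the lemma. Step $n$ changes only levels $\ge n$, so it leaves the sets $H_n(x)$ unchanged for the remaining $x$.

If $n$ is an nn level or a ct level, then $H_{n+1}=H_n$ and we do nothing. Otherwise, let $C:=q(n)$. Write $x=(\sigma,c,\rho)$ for the parts below, at and above level $n$.

Fix $\rho$. Apply Lemma 10.1 successively for the at most $M_n$ possibilities $\sigma$, each time to the sets $H_n(\sigma,c,\rho)$ with $c$ in the subset of $C$ obtained so far. This gives $D_\rho\subseteq C$ with $|D_\rho|\ge2^{-M_n^2}|C|$ such that, for every $\sigma$,
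$$\mu\Big(\bigcap_{c\in D_\rho}H_n(\sigma,c,\rho)\Big)\ge2^{-M_n-|C|}\ge2^{1-M_{n+1}}.$$
The last inequality follows from $(*_2)$.

Since $H_n$ does not depend on ct levels, we can choose $D_\rho$ independently of them. The map $\rho\mapsto D_\rho$ has at most $2^{|C|}\le2^{M_{n+1}}$ values. By Lemma 5.3, we can shrink the levels above $n$ so that it has a constant value $D$. Now shrink $C$ to $D$, which costs at most $1/M_n$ by Lemma 5.1(1). Then
$$H_{n+1}(\sigma,c,\rho)=\bigcap_{c'\in D}H_n(\sigma,c',\rho),$$
so $(*_6)$ holds at $n+1$.

Altogether, level $\ell$ is shrunk at most $\ell+1$ times, each time at a cost of at most $1/M_\ell$. ∎

**Lemma 10.3.** *$\mathbb Q$ forces $\mathrm{non}(\mathcal N)\le\kappa_{\rm nn}$.*

*Proof.* Let $\dot N$ name a null subset of $2^\omega$. There are names $\dot\tau_j$ for clopen sets such that $\mu(\dot\tau_j)\le4^{-j-1}$ and $\dot N\subseteq\bigcup_j\dot\tau_j$ are forced. To find them, cover $\dot N$ by basic open sets whose measures sum to at most $1/4$, and group these into sufficiently long finite blocks.

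Let $p$ read this sequence, and put $U_j(x):=\bigcup T_j(x)$. By $(*_3)$, we have $\mu(U_j(x))\le2^{-j-2}$. For a shrinking $q$ of $p$ and $x\in[q]$, define the clopen set
$$W^q_J(x):=\bigcup\{U_j(x')\mid j\le J,\ x'\in[q]\text{ agrees with }x\text{ at the nn levels}\}.$$

For each $J$, apply Lemma 10.2 to $H(x):=2^\omega\setminus\bigcup_{j\le J}U_j(x)$. We obtain a shrinking $q_J$ of $p$, at a cost of at most 1 per level, such that $W^{q_J}_J(x)\ne2^\omega$ for all $x\in[q_J]$.

Each $p(n)$ has only finitely many subsets. By compactness, there is therefore a shrinking $q$ of $p$ which, below any given level, agrees with infinitely many $q_J$. It costs at most 1 per level, so it is a condition.

Given $J$, choose $m$ such that $U_0,\dots,U_J$ depend only on levels below $m$. Choose $J'\ge J$ such that $q_{J'}$ agrees with $q$ below $m$. Each $W^q_J(x)$ is then contained in some $W^{q_{J'}}_{J'}(x')$, and so differs from $2^\omega$.

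Consequently, $q$ forces that $\langle W^q_J(y)\mid J<\omega\rangle$ is an increasing, $A_{\rm nn}$-read sequence of proper clopen subsets of $2^\omega$ whose union contains $\dot N$. By density, every null set in $V[G]$ is covered by such a sequence.

In $V[G]$, choose a point outside the union of each such sequence; one exists by compactness of $2^\omega$. The chosen points form a set which is contained in no null set. By $(*_4)$, it has size at most $\kappa_{\rm nn}$. ∎

This establishes (M3) and completes the proof of Theorem 1.1.

## 11. Limitations and Open Questions

Halving is still needed in our proof, although it is confined to Lemma 6.2. Like its predecessors, the forcing is $\omega^\omega$-bounding and adds no random reals. It therefore does not answer [GK21, Question A], which asks whether such a construction can also increase $\mathrm{cov}(\mathcal N)$.

The constant 30 in Definition 3.1(4) was chosen for convenience. That condition provides room for the other factors between consecutive slalom levels.

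**Question.** How far can Definition 3.1(4) be weakened without affecting Theorem 1.1?
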